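\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bfseries Correlation functions from scalar products\\ of Bethe vectors in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the time-dependent field and density correlation functions of the quantum non-linear Schr\"odinger model can be computed by a classical randomised algorithm in quasi-polynomial time, at any repulsive coupling and any temperature. For $N$ particles and accuracy $\eps$ the cost is $\exp[\mathrm{polylog}(N/\eps)]$, and the time argument enters only through its number of digits. The proof rests on a sum rule for off-shell Bethe vectors, which makes Slavnov's scalar product stable under displacements of the rapidities.
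\end{abstract}

\tableofcontents

\section{Introduction}

The Bethe ansatz reduces the spectrum of an interacting many-body system to as many equations as there are particles. One would like a comparable reduction for correlation functions, and the theory of scalar products of Bethe vectors was built for that purpose. Its first testing ground was the quantum non-linear Schr\"odinger model, or Lieb-Liniger gas \cite{LL}, whose Yang-Baxter algebra is that of the rational six-vertex model. Korepin obtained a sum formula for the off-shell scalar product and proved Gaudin's formula for the norm \cite{Korepin82,KBI}. Slavnov showed that the sum collapses to a determinant when one of the vectors is on-shell \cite{Slavnov}. Galleas, also motivated by correlation functions, later described both scalar products of the six-vertex model by functional equations and multiple integrals \cite{Galleas}.

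These formulas give the individual terms of the spectral sum for a correlation function. They do not perform the sum. For impenetrable bosons it becomes a Fredholm determinant, see \cite{KBI,GKMW}. At finite coupling there are determinant representations whose entries contain auxiliary quantum fields \cite{Korepin87,KKS}, and there are expansions in the inverse coupling \cite{GE}. Direct numerical summation is very successful in the ground state \cite{CC,CCS} and has been extended to the thermal density correlation function \cite{PC}. At positive temperature, however, the evidence of \cite{EK,SE} is that exponentially many intermediate states contribute. Senese and Essler therefore sample those states with a Markov chain \cite{SE,SE2}. This works well in practice but comes without a bound on the mixing time. For lattice models, numerical observations on operator entanglement have long suggested that integrability makes the dynamics tractable \cite{PZ,Dowling}. For the Bose gas at finite coupling and positive temperature, we know of no earlier method with a proved error bound and a cost subexponential in the number of particles.

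In this paper we give such a method. At fixed coupling, density and temperature, the field and density two-point functions of $N$ particles can be computed to accuracy $\eps$ in
\begin{equation}
\exp\big(O(\ell^3\log\ell)\big)\cdot\mathrm{polylog}(2+|t|)
\quad\text{operations},\qquad \ell=\log(2N/\eps)\;.
\end{equation}
The time $t$ is arbitrary and no parameter is assumed to be small. The result follows from an algorithm which draws intermediate states with probability equal to their squared form factor. That algorithm applies to individual eigenstates, thermal or not.

If the rapidities of all intermediate states lay on one fixed lattice, the squared Slavnov determinants could be summed by the Cauchy-Binet formula. The Bethe equations prevent this, since changing one quantum number moves every rapidity. We shall show that quasi-polynomially many lattices suffice to approximate all relevant states. This is a finite version of Korepin's dual fields \cite{Korepin87}. The difficulty is that the determinants involve large cancellations, so it is not clear that approximate rapidities are of any use. We overcome it by going off-shell. The completeness relation turns out to survive when every quantum number is shifted by its own arbitrary amount, and this gives stability with only a polynomial loss. The off-shell scalar product enters a second time, to show that few particles acquire large rapidities.

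\medskip

Section \ref{sec:bethe} collects the known results that we use. The sum rule and the stability estimate are derived in Section \ref{sec:sum}. The main theorems are stated and proved in Section \ref{sec:corr}, and their scope is discussed in Section \ref{sec:conc}. Three tail estimates are proved in Appendices A to C.

\section{Bethe vectors for the Bose gas}
\label{sec:bethe}

We consider $N\ge2$ bosons on a ring of length $L$ with Hamiltonian
\begin{equation}
H=-\sum_j\partial_{x_j}^2+2c\sum_{j<k}\delta(x_j-x_k)\;.
\end{equation}
The coupling $c>0$, the density $\rho=N/L$ and the inverse temperature $\beta>0$ are fixed rational numbers. The letter $C$ denotes constants depending only on them, and $|\cdot|$ applied to a vector is the maximum norm. We identify the $M$-particle space with $\mathcal H_M=L^2(0<x_1<\dots<x_M<L)$, so that the field acts by $(\Psi(0)\psi)(x_2,\dots,x_M)=\psi(0,x_2,\dots,x_M)$. Throughout, $M\le N$.

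\paragraph{Bethe vectors.} Let $f(u,v)=1+\ii c/(u-v)$. Up to a scalar, the vector $B(\mu_1)\cdots B(\mu_M)|0\rangle$ has the wave function
\begin{equation}
\chi_\mu(x)=\sum_{\sigma\in S_M}\ \prod_{j<k}f(\mu_{\sigma j},\mu_{\sigma k})\ \prod_j e^{\ii\mu_{\sigma j}x_j}\;.
\end{equation}
Scalar products $\langle\chi_\mu,\Phi\rangle$ are antilinear in the first vector. They are defined for real $\mu$ and then continued analytically. We write
\begin{equation}
\Delta(\mu)=\prod_{j<k}(\mu_j-\mu_k),\qquad
W(\mu)=\prod_{j<k}\frac1{(\mu_j-\mu_k)^2+c^2},
\end{equation}
and, for real $\mu$, $\omega(\mu)=|\Delta(\mu)|W(\mu)^{1/2}=\prod_{j<k}|f(\mu_j,\mu_k)|^{-1}$.

\paragraph{Bethe equations.} Let $\theta(u)=2\arctan(u/c)$. For a twist $\varphi\in\R$ the Bethe equations are
\begin{equation}\label{BA}
Z_j(\mu):=L\mu_j+\sum_k\theta(\mu_j-\mu_k)=2\pi I_j+\varphi\;,
\end{equation}
with quantum numbers $I_1<\dots<I_M$ in $\Z+\frac{M-1}2$. They have a unique real solution $\mu(I)$. Let $\G=\det(\partial Z_j/\partial\mu_k)$ be the Gaudin determinant. By \cite{YY,Korepin82,Dorlas}, the vectors
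\begin{equation}
\psi_I^\varphi=\omega(\mu)\,\G(\mu)^{-1/2}\chi_\mu\;,\qquad \mu=\mu(I),
\end{equation}
form an orthonormal basis of $\mathcal H_M$. We write $\psi_I=\psi_I^0$, and denote its energy and momentum by $E_I=\sum_j\mu_j^2$ and $P_I=2\pi\sum_jI_j/L$. The twist shifts all rapidities by $\varphi/L$, so that $\psi_I^\varphi=e^{\ii\varphi X/L}\psi_I$ with $X=\sum_jx_j$.

\paragraph{Off-shell scalar product.} When the arguments of $f$ are sets, a product over their elements is understood. For two families of functions of a pair of sets, of arbitrary sizes, define the associative product
\begin{equation}
(U*V)(\mu|\lambda)=\sum_{\substack{\mu=\mu'\sqcup\mu''\\ \lambda=\lambda'\sqcup\lambda''}}
f(\lambda',\lambda'')f(\mu'',\mu')\,U(\mu'|\lambda')\,V(\mu''|\lambda'')\;.
\end{equation}
The domain wall partition function \cite{Korepin82,Izergin} is
\begin{equation}\label{DW}
K(\lambda|\mu)=\sum_{\sigma\in S_n}\ \prod_{j=1}^n\frac1{\lambda_j-\mu_{\sigma j}}\ \prod_{j<k}f(\lambda_j,\mu_{\sigma k})f(\mu_{\sigma k},\mu_{\sigma j})\;.
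\end{equation}
It is symmetric in each set. Put $K_+(\mu|\lambda)=\ii^nK(\lambda|\mu)$ and $K_-(\mu|\lambda)=\ii^nK(\mu|\lambda)$ for sets of equal size $n\ge0$, and zero otherwise. Korepin's formula \cite{Korepin82,KBI} for $S(\mu|\lambda)=\langle\chi_\mu,\chi_\lambda\rangle$ then reads
\begin{equation}\label{off}
S=K_+*\mathsf eK_-\;,
\end{equation}
where $\mathsf e$ is multiplication by $\exp(\ii L\sum\lambda_j-\ii L\sum\mu_j)$.

\paragraph{On-shell scalar product.} Let $\lambda$ solve \eqref{BA} with $M=N$, $\varphi=0$ and quantum numbers $J$. Slavnov's formula \cite{Slavnov} states that, for arbitrary $\mu$ and up to a constant phase,
\begin{equation}\label{on}
S(\mu|\lambda)=\frac{\det F_j(\mu_k)}{\Delta(\lambda)\Delta(\mu)},\qquad
F_j(u)=\frac{e^{-\ii Lu}\prod_{l\ne j}(u-\lambda_l+\ii c)-\prod_{l\ne j}(u-\lambda_l-\ii c)}{u-\lambda_j}\;.
\end{equation}
The functions $F_j$ are entire.

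We also need $S^{(r)}(\mu|\lambda)=\langle\chi_\mu,\Psi(0)^r\chi_\lambda\rangle$ for $r=1$. A rapidity $-\ii b$ with $b\to+\infty$ confines one particle to the origin, so $S^{(1)}(\mu|\lambda)=\lim b\,S(\mu,-\ii b|\lambda)$. Since $F_j(-\ii b)\sim-(-\ii b)^{N-2}$ for every $j$, formula \eqref{on} holds for $S^{(r)}$, $r\in\{0,1\}$, with the determinant
\begin{equation}
\mathcal F(\mu)=\det_{1\le j,k\le N-r}F_j^{(r)}(\mu_k),\qquad F_j^{(0)}=F_j,\qquad F_j^{(1)}=F_j-F_N\;.
\end{equation}

\paragraph{Spectral weights.} Take either $r=0$ and $|\varphi|\le\pi$, or $r=1$ and $\varphi=0$. Put $M=N-r$. The vector $\Phi=\rho^{-r/2}\Psi(0)^r\psi_J$ has norm one, and hence
\begin{equation}\label{p}
p(I)=|\langle\psi_I^\varphi,\Phi\rangle|^2=\mathcal N\,|\mathcal F(\mu)|^2\,\frac{W(\mu)}{\G(\mu)},
\qquad \mu=\mu(I),\qquad \mathcal N=\frac{W(\lambda)}{\rho^r\G(\lambda)},
\end{equation}
is a probability distribution on the sets $I$.

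\paragraph{Correlation functions.} Let $\hat\rho_q=\sum_je^{\ii qx_j}$, where $q=2\pi m/L$ and $m$ is a non-zero integer. We shall compute
\begin{equation}\label{corr}
\mathcal C_\Psi(x,t)=\langle\Psi^\dagger(x,t)\Psi(0,0)\rangle,\qquad
\mathcal C_\rho(q,t)=N^{-1}\langle\hat\rho_q^\dagger(t)\hat\rho_q(0)\rangle\;.
\end{equation}
The average is taken in an eigenstate $\psi_J$ or in the canonical Gibbs state, in which $J$ has probability proportional to $e^{-\beta E_J}$.

\section{Sum rules}
\label{sec:sum}

It will be convenient to allow some frozen rapidities $y\in\R^n$, where $M+n\le N$. We put $Z_j^y(\mu)=Z_j(\mu)+\sum_a\theta(\mu_j-y_a)$, and denote the Jacobian matrix of $Z^y$ by $G^y$ and its determinant by $\G^y$.

\begin{lemma}[Bethe map]\label{map}
The map $Z^y$ is a diffeomorphism of $\R^M$, all derivatives of its inverse are bounded, and
\begin{equation}\label{lip}
L\le G^y\le L+4N/c,\qquad |\mu-\nu|\le L^{-1}|Z^y(\mu)-Z^y(\nu)|\;.
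\end{equation}
The functions $\log W$ and $\log\G^y$ have Lipschitz constants in $(\mu,y)$ polynomial in $N$. The solution of \eqref{BA} can be computed in time polynomial in the size of the input and the number of digits required.
\end{lemma}

\begin{proof}
The matrix $G^y$ is symmetric, its off-diagonal entries lie in $[-2/c,0]$, its diagonal entries are at most $L+2N/c$, and its row sums are at least $L$. The same is true of its average over a segment. This gives \eqref{lip} by diagonal dominance. The function $Z^y(\mu)-L\mu$ is bounded together with all its derivatives, which gives the statements on the inverse and on the Lipschitz constants. Finally, $\mu\mapsto\mu-(Z(\mu)-2\pi I-\varphi)/(L+4N/c)$ contracts the Euclidean norm by the fixed ratio $4\rho/(c+4\rho)$.
\end{proof}

\subsection{Shifted quantum numbers}

Let $\mathcal P$ be the space of functions $A(\mu)=\int a(x)e^{-\ii\mu\cdot x}\dd x$ with $a\in C_c^\infty((0,L)^M)$. No symmetry is imposed, so $\mathcal P$ is closed under partial derivatives. We give it the norm
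\begin{equation}
\|A\|_W^2=(2\pi)^{-M}\int_{\R^M}|A(\mu)|^2W(\mu)\,\dd\mu\;.
\end{equation}

\begin{lemma}[Off-shell sum rule]\label{rule}
For every $A\in\mathcal P$ and every vector $s\in\R^M$,
\begin{equation}
\sum_{\mu\,:\ Z^y(\mu)\in s+2\pi\Z^M}|A(\mu)|^2\,\frac{W(\mu)}{\G^y(\mu)}=\|A\|_W^2\;.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{map} the summand is a Schwartz function of $Z^y$. By Poisson summation it suffices to show that
\begin{equation}\label{four}
\int_{\R^M}A(\mu)A^*(\mu)W(\mu)\,e^{\ii m\cdot Z^y(\mu)}\,\dd\mu=0\qquad\text{for } m\in\Z^M\setminus\{0\},
\end{equation}
where $A^*(\mu)=\overline{A(\bar\mu)}$. Taking the complex conjugate if necessary, we may assume that $m_*=\max_jm_j\ge1$.

Add the same number $z$ to all the $\mu_j$ with $m_j=m_*$, and consider the integrand for $\Im z\ge0$. Recall that $e^{\ii\theta(u)}=(c+\ii u)/(c-\ii u)$. A pair consisting of a shifted index $j$ and an unshifted index $k$ contributes
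\begin{equation*}
\frac{e^{\ii(m_*-m_k)\theta(u)}}{u^2+c^2}=\frac{(c+\ii u)^{m_*-m_k-1}}{(c-\ii u)^{m_*-m_k+1}},\qquad u=\mu_j-\mu_k+z\;.
\end{equation*}
This is holomorphic and bounded, because $m_*-m_k\ge1$. The other pairs do not depend on $z$. The factors $e^{\ii m_*\theta(\mu_j+z-y_a)}$ are also holomorphic and bounded. The product $AA^*$ has frequencies strictly between $-L$ and $L$ in each variable. Hence $AA^*e^{\ii Lm\cdot\mu}$ decays faster than any power of $z$ in the half-plane. The integral over real $z$ therefore vanishes, and \eqref{four} follows by Fubini's theorem.
\end{proof}

Contour shifts of this kind are familiar from the completeness proofs on the infinite line \cite{HO,TW}. Here they remove all the winding terms on the ring.

\subsection{Displaced rapidities}

For $\Phi\in\mathcal H_M$ let $A_\Phi(\mu)=\Delta(\mu)\langle\chi_\mu,\Phi\rangle$. This is an antisymmetric entire function.

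\begin{lemma}[Stability]\label{stab}
Let $s\in\R$, and let $\nu$ run over the solutions of $Z_j^y(\nu)=2\pi m_j+s$ with integers $m_1<\dots<m_M$. Put $\kappa=eM(L+2M/c)$. Then, for all $\Phi\in\mathcal H_M$ and $\eta>0$,
\begin{align}
\sum_\nu\frac{W(\nu)}{\G^y(\nu)}\,|A_\Phi(\nu)|^2&\le\|\Phi\|^2,\label{bessel}\\
\sum_\nu\frac{W(\nu)}{\G^y(\nu)}\,\sup_{|\zeta|\le\eta}|A_\Phi(\nu+\zeta)-A_\Phi(\nu)|^2&\le(e^{\kappa\eta}-1)^2\,\|\Phi\|^2\;.\label{disp}
\end{align}
\end{lemma}

\begin{proof}
Convergence of $\Phi$ in norm implies locally uniform convergence of $A_\Phi$. By Fatou's lemma we may therefore take $\Phi$ smooth and compactly supported in the open simplex. Then $A_\Phi\in\mathcal P$, because $\Delta$ clears the denominators of $\chi_\mu$. Lemma \ref{rule} without frozen rapidities, together with the completeness of the $\psi_I$, gives
\begin{equation*}
\|A_\Phi\|_W^2=M!\,\|\Phi\|^2\;.
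\end{equation*}
The same lemma with frozen rapidities now gives \eqref{bessel}.

We next show that every $A\in\mathcal P$ satisfies
\begin{equation}\label{bern}
\|\partial_jA\|_W\le e(L+2M/c)\,\|A\|_W\;.
\end{equation}
Fix all variables except $u=\mu_j$ at real values. Then $W$ is proportional to $|U(u)|^{-2}$, where $U(u)=\prod_{k\ne j}(u-\mu_k+\ii c)$. The function $Ae^{\ii Lu}/U$ lies in the Hardy space of the upper half-plane, and $A/U^*$ lies in that of the lower one. Their $L^2$ norms on horizontal lines are thus largest on the real axis. Moreover $|U(u+z)|\le e^{M|z|/c}|U(u)|$ for real $u$ and complex $z$, and likewise for $U^*$. Consequently, translating $\mu_j$ by an imaginary number $z$ multiplies $\|A\|_W$ by at most $e^{(L+M/c)|z|}$, and translating it by a real number $z$ multiplies the norm by at most $e^{M|z|/c}$. Cauchy's formula on a circle of radius $(L+2M/c)^{-1}$ gives \eqref{bern}.

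The summand of \eqref{disp} is symmetric in $\nu$, so the sum is at most $1/M!$ times the sum over all $m\in\Z^M$. Taylor's formula gives
\begin{equation*}
\sup_{|\zeta|\le\eta}|A_\Phi(\nu+\zeta)-A_\Phi(\nu)|\le\sum_{\alpha\ne0}\frac{\eta^{\alpha_1+\dots+\alpha_M}}{\alpha!}\,|\partial^\alpha A_\Phi(\nu)|\;.
\end{equation*}
We apply Minkowski's inequality, then Lemma \ref{rule} to each $\partial^\alpha A_\Phi$, and then \eqref{bern}. The resulting series sums to $(e^{\kappa\eta}-1)\|A_\Phi\|_W$.
\end{proof}

Inequality \eqref{disp} is an interacting version of the Plancherel-P\'olya inequality \cite{PP}. Every Bethe state may be displaced in a different way, and a displacement of size $o(N^{-2})$ still has a negligible total effect.

\section{Correlation functions}
\label{sec:corr}

Let $\Lambda\ge1$ be an integer such that all rapidities of $\psi_J$ lie in $[-\Lambda,\Lambda]$. For $0<\eps\le1/2$ put
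\begin{equation}
\ell=\log(2N\Lambda/\eps)\;.
\end{equation}
Costs are counted in bit operations. The inputs $\eps$, $\varphi$ and $x\in[0,L]$ are rational numbers with $O(\ell)$ digits, and $t$ is any rational number.

\begin{theorem}[Sampling]\label{T1}
There is a randomised algorithm which, given $J$, $\Lambda$, $r$, $\varphi$ and $\eps$, returns a set $I$ whose law is within total variation distance $\eps$ of the distribution \eqref{p}. Its cost is at most
\begin{equation}\label{cost}
\exp\big(C\Lambda\log(2\Lambda)\,\ell^{5/2}\big)\;.
\end{equation}
\end{theorem}

\begin{theorem}[Correlation functions]\label{T2}
There is a randomised algorithm which computes the functions \eqref{corr} to additive accuracy $\eps$ with probability at least $2/3$. Its cost is a polynomial in the number of digits of $t$, multiplied by
\begin{itemize}
\item[(i)] the quantity \eqref{cost}, for the eigenstate $\psi_J$;
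\item[(ii)] $\exp(C\ell^3\log\ell)$ with $\ell=\log(2N/\eps)$, for the Gibbs state.
\end{itemize}
For $\mathcal C_\rho(2\pi m/L,t)$, the number $\ell$ is to be replaced by $\ell+\log|m|$.
\end{theorem}

The bound in (i) is quasi-polynomial whenever $\Lambda$ is polylogarithmic in $N$. For the ground state $\Lambda$ is bounded. For an arbitrary eigenstate of energy $O(N)$ we have $\Lambda=O(\sqrt N)$, and the cost is still subexponential.

Three further lemmas describe the states which have to be taken into account.

\begin{lemma}[Ultraviolet cutoff]\label{UV}
Let $\Lambda_*=e^{C\ell}$ with $C$ large enough, and let $\Omega$ be the set of all $I$ with $|\mu(I)|\le\Lambda_*$. Then $p(\Omega)\ge1-\eps$.
\end{lemma}
\begin{proof} See Appendix \ref{app:UV}. \end{proof}

\begin{lemma}[Fast particles]\label{fast}
Let $R=\lceil C\Lambda\log(2\Lambda)\sqrt\ell\,\rceil$ and $n_0=\lceil C\Lambda\ell\rceil$ with $C$ large enough. Let $\Omega_0$ be the set of $I\in\Omega$ having at most $n_0$ rapidities outside $[-R,R]$. Then $p(\Omega_0)\ge1-2\eps$.
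\end{lemma}
\begin{proof} See Appendix \ref{app:fast}. \end{proof}

\begin{lemma}[Thermal rapidities]\label{therm}
In the Gibbs state, with probability at least $1-\eps$, all rapidities have modulus at most $C\sqrt{\log(2N/\eps)}$.
\end{lemma}
\begin{proof} See Appendix \ref{app:therm}. \end{proof}

\subsection{Sampling the intermediate states}
\label{sec:samp}

We now prove Theorem \ref{T1}. It is enough to reach an error $C\eps$ for small $\eps$. Let $\delta$ be the largest power of $1/4$ below $e^{-D\ell}$, where $D$ is a large constant chosen last. We write $a\lesssim b$ if $|a|\le e^{C\ell}b$ with $C$ independent of $D$. Note that $N,R,\Lambda_*\lesssim1$.

\paragraph{Step 1.} For $y\in\R^M$ define
\begin{equation}
\Theta_y(u)=\sum_j\log\big(c+\ii(u-y_j)\big),\qquad \mathcal Z_y(u)=Lu+2\Im\Theta_y(u)\;.
\end{equation}
The counting function $\mathcal Z_y$ has slope between $L$ and $L+2N/c$ on $\R$, and $Z_j(\mu)=\mathcal Z_\mu(\mu_j)$.

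By a \emph{configuration} we mean a splitting $y=(y',y'')$ in which $y'$ has at most $n_0$ entries and the entries of $y''$ lie in $[-2R,2R]$. Its \emph{signature} is the vector consisting of $y'$ and of the numbers
\begin{equation*}
\sum_jT_m(y_j''/2R),\qquad 1\le m\le d\;.
\end{equation*}
Here $T_m$ are the Chebyshev polynomials, and $d$ is the least integer with $(1+c/4R)^{-d}\le\delta$. Thus $d\le CDR\ell$. Signatures are compared only when they have the same length.

Suppose that the signatures of $y$ and $\tilde y$ differ by at most $\eta$, where $\eta\ge\delta$. We claim that
\begin{equation}\label{sig}
\Theta_y-\Theta_{\tilde y}\lesssim\eta\quad\text{and}\quad\Theta_y'-\Theta_{\tilde y}'\lesssim\eta\qquad\text{on }\R\;.
\end{equation}
For $|\Im u|\le c/2$ write $u-\ii c=R(\zeta+\zeta^{-1})$ with $|\zeta|>1$. Taking imaginary parts shows that $|\zeta|\ge1+c/4R$. For $v\in[-2R,2R]$ the generating function of the $T_m$ gives
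\begin{equation*}
\log\big(c+\ii(u-v)\big)=\log(\ii R\zeta)-2\sum_{m\ge1}\frac{T_m(v/2R)}{m\,\zeta^m}\;.
\end{equation*}
The first term cancels in $\Theta_y-\Theta_{\tilde y}$. The terms with $m\le d$ contribute at most $CR\eta$, and the remaining ones at most $CMR\delta$. Each entry of $y'$ contributes at most $2\eta/c$. This proves the first bound of \eqref{sig} in the strip, and Cauchy's estimate gives the second.

\paragraph{Step 2.} We construct a list $\mathcal Y$ of reference configurations. Let $\tau(v)$ be the vector $(T_m(v/2R))_{1\le m\le d}$ with its entries rounded to $\delta^2\Z$. For $y'$ we take all vectors with at most $n_0$ entries in $\delta^2\Z\cap[-\Lambda_*,\Lambda_*]$. For $y''$ we take entries in $\delta^2\Z\cap[-2R,2R]$, but keep only one vector for each length and each attainable value of $\sum_j\tau(y_j'')$. These representatives are found by adding one entry at a time and discarding duplicates.

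The size of the list and the cost of its construction are at most
\begin{equation}
\mathcal T=\exp(CD^2R\ell^2)\;.
\end{equation}
Since $|T_m'|\le m^2$ on $[-1,1]$, the signature of any configuration with $|y'|\le\Lambda_*$ is within $CMd^2\delta^2\le\delta$ of that of a member of $\mathcal Y$.

\paragraph{Step 3.} Each $y\in\mathcal Y$ defines a lattice. For a quantum number $i$, let $v_y(i)$ be a rational number within $\delta^2$ of $\mathcal Z_y^{-1}(2\pi i+\varphi)$. For each entry $y_a'$ there is at most one $i$ with $|v_y(i)-y_a'|\le\sqrt\delta$. We discard $y$ unless these quantum numbers exist and are distinct, and otherwise call their set $I_y'$.

The \emph{cell} $\Omega_y$ consists of the $M$-element sets $I=I_y'\sqcup I''$ such that
\begin{equation}\label{cell}
v_y(I'')\subset[-2R,2R],\qquad
\Big|\sum_{i\in I''}\tau(v_y(i))-\sum_j\tau(y_j'')\Big|\le\sqrt\delta\;.
\end{equation}
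The cells have two properties.

First, they cover $\Omega_0$. Given $I\in\Omega_0$, split $\mu=\mu(I)$ by placing in $\mu'$ the rapidities outside $[-R,R]$. Choose $y\in\mathcal Y$ whose signature is within $\delta$ of that of $\mu$. By \eqref{sig}, $\mathcal Z_y(\mu_j)-2\pi I_j-\varphi\lesssim\delta$, and so $v_y(I_j)-\mu_j\lesssim\delta$. It follows that $I_y'$ is the set of quantum numbers of $\mu'$ and that the other points lie in $[-2R,2R]$. The difference of the sums in \eqref{cell} is $\lesssim d^2\delta$, which is below $\sqrt\delta$ for large $D$. Hence $I\in\Omega_y$.

Secondly, let $I$ be any member of $\Omega_y$, and put $v=v_y(I)$ and $\mu=\mu(I)$. The signatures of $v$ and $y$ differ by at most $2\sqrt\delta$. By \eqref{sig}, $v$ solves \eqref{BA} with an error $\lesssim\sqrt\delta$. Then \eqref{lip} and \eqref{sig} give
\begin{equation}\label{close}
v-\mu\lesssim\sqrt\delta,\qquad \Theta_\mu-\Theta_y\lesssim\sqrt\delta,\qquad \Theta_\mu'-\Theta_y'\lesssim\sqrt\delta\;.
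\end{equation}

\paragraph{Step 4.} On a cell, the factor $W/\G$ is comparable to a product of one-particle weights. Put $w_y(u)=c\,e^{-\Re\Theta_y(u)}/\mathcal Z_y'(u)$. We claim that
\begin{equation}\label{xi}
\frac12\le\xi(y,I):=\frac{W(\mu)/\G(\mu)}{\prod_jw_y(v_j)}\le C_1\qquad\text{for }I\in\Omega_y,
\end{equation}
where $C_1$ depends only on $\rho/c$.

Indeed, $W(\mu)=\prod_jc\,e^{-\Re\Theta_\mu(\mu_j)}$. The Gaudin matrix equals $\mathsf D-\mathsf K$, where $\mathsf D=\mathrm{diag}\,\mathcal Z_\mu'(\mu_j)$ and $\mathsf K_{jk}=\theta'(\mu_j-\mu_k)$. The matrix $\mathsf K$ is positive semidefinite, because $\theta'$ has a positive Fourier transform. The eigenvalues of $\mathsf D^{-1/2}\mathsf K\mathsf D^{-1/2}$ are therefore non-negative, and their sum is at most $2\rho/c$. Since $\mathsf D-\mathsf K\ge L$ and $\mathsf D\le L+2N/c$, none of them exceeds $2\rho/(c+2\rho)$. Thus $e^{-C}\le\G/\det\mathsf D\le1$.

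This compares $W/\G$ with $\prod_jw_\mu(\mu_j)$. By \eqref{close}, the logarithms of $\prod_jw_\mu(\mu_j)$ and $\prod_jw_y(v_j)$ differ by $\lesssim\sqrt\delta$, and \eqref{xi} follows.

\paragraph{Step 5.} Give the pair $(y,I)$, with $I\in\Omega_y$, the weight
\begin{equation}
Q(y,I)=\mathcal N\,|\mathcal F(v_y(I))|^2\prod_{i\in I}w_y(v_y(i))\;.
\end{equation}
For fixed $y$ this is a determinantal distribution with linear constraints, and we sample it through its generating polynomial, as in \cite{CDKSV}. Only the quantum numbers in $I_y'$ and those with $|v_y(i)|\le2R$ can occur, and their number is $\lesssim1$. Summing over all $M$-element subsets of these, the Cauchy-Binet formula gives
\begin{equation}\label{CB}
\sum_I|\mathcal F(v_y(I))|^2\prod_{i\in I}t_i\,w_y(v_y(i))
=\det_{j,k}\Big[\sum_it_i\,w_y(v_y(i))\,F_j^{(r)}(v_y(i))\,\overline{F_k^{(r)}(v_y(i))}\Big].
\end{equation}

Take $t_i=1$ for $i\in I_y'$. For the other $i$, take the Laurent monomial $t_i=z^{\tau(v_y(i))/\delta^2}$ in $d$ variables $z$. Condition \eqref{cell} then selects a known set of coefficients of \eqref{CB}. To exclude a quantum number we set its $t_i$ to zero. To require the presence of a given set, which always includes $I_y'$, we multiply the corresponding $t_i$ by a further variable $z_0$ and extract the power of $z_0$ equal to the size of that set.

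The polynomial \eqref{CB} has at most $(M+1)(3M/\delta^2)^d\le\mathcal T$ coefficients. They are found by interpolation in $\mathcal T^C$ operations. We can thus compute the total weight of each cell, subject to any inclusions and exclusions. Choosing $y$ first and then deciding on the quantum numbers one at a time, we draw $(y,I)$ with probability proportional to $Q$.

\paragraph{Step 6.} Having drawn $(y,I)$, we reject it unless $y$ is the first member of the list whose cell contains $I$. If it is, we accept with probability $\xi(y,I)/C_1$. An accepted set lies in $\mathcal U=\bigcup_y\Omega_y$, and its law is proportional to
\begin{equation}
\tilde p(I)=\mathcal N\,|\mathcal F(v)|^2\,\frac{W(\mu)}{\G(\mu)},
\end{equation}
where $\mu=\mu(I)$ and $v$ is its approximation in the first cell containing $I$.

For the vector $\Phi$ of \eqref{p} we have $|A_\Phi|^2=\mathcal N|\mathcal F|^2$. Therefore \eqref{close} and \eqref{disp} give
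\begin{equation}
\sum_{I\in\mathcal U}\Big(\sqrt{\tilde p(I)}-\sqrt{p(I)}\Big)^2\lesssim\delta\;.
\end{equation}
For large $D$ the left-hand side is at most $\eps^2$, and then $\sum_{\mathcal U}|\tilde p-p|\le3\eps$. Since $\mathcal U\supset\Omega_0$, Lemma \ref{fast} shows that $\tilde p$ has total mass at least $1-5\eps$ and that the law of an accepted set is within $C\eps$ of $p$.

The same estimate applied to a single cell, together with \eqref{xi}, gives $\sum_IQ(y,I)\le8$. A trial is thus accepted with probability at least $1/(C\mathcal T)$. After $C\mathcal T\ell$ trials the probability of failure is below $\eps$.

\paragraph{Step 7.} It remains to account for finite precision. The cells are defined by rational data. The numbers $F_j^{(r)}(v_y(i))$, $w_y(v_y(i))$, $\mathcal N$ and $\xi$, and also the number of pairs $(y,I)$, are bounded by $\exp(e^{C\ell})$. By Lemma \ref{map}, each of these numbers can be computed to $b$ digits in time polynomial in $b$ and $e^\ell$. The apparent pole of $F_j$ does not affect this, since $F_j$ is entire and may be evaluated at a slightly displaced point.

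We take $b=e^{C\ell}$ with $C$ large enough that rounding changes the weights by less than $\eps/\mathcal T$ in total. Steps 5 and 6 are then carried out in exact rational arithmetic. The overall cost is $\mathcal T^C$, which is of the form \eqref{cost}. This proves Theorem \ref{T1}. \qed

\subsection{Evaluation of the spectral sums}

We turn to Theorem \ref{T2}.

\paragraph{Field correlations.} In the state $\psi_J$, with $p$ taken at $r=1$,
\begin{equation}\label{field}
\mathcal C_\Psi(x,t)=\rho\sum_Ip(I)\,e^{\ii t(E_J-E_I)-\ii x(P_J-P_I)}\;.
\end{equation}
This is the mean of a random variable of modulus $\rho$. It suffices to average $C\eps^{-2}$ samples from Theorem \ref{T1}, run with accuracy $\eps/C$. For each sample the energies are computed to accuracy $\eps/(C(1+|t|))$ by Lemma \ref{map}. This is the only place where $t$ enters.

\paragraph{Density correlations.} Let $\Pi$ be the projector onto total momentum $P_J+q$, where $q=2\pi m/L$. The Fourier series of $x/L$ on $(0,L)$ gives
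\begin{equation*}
\Pi\,(X/L)\,\psi_J=\frac{\ii}{2\pi m}\,\hat\rho_q\psi_J\;.
\end{equation*}
Since $\Pi\psi_J=0$ and $0\le X/L\le N$, it follows that
\begin{equation*}
\Big\|\frac{2\pi m}{\varphi}\,\Pi\,e^{-\ii\varphi X/L}\psi_J-\hat\rho_q\psi_J\Big\|\le\pi|m\varphi|N^2\;.
\end{equation*}
Take $\varphi=\eps/(100|m|N^2)$. We have $\|\hat\rho_q\psi_J\|\le N$ and $\langle\psi_I,e^{-\ii\varphi X/L}\psi_J\rangle=\langle\psi_I^\varphi,\psi_J\rangle$. Hence, with an error at most $\eps/2$,
\begin{equation}\label{dens}
\mathcal C_\rho(q,t)\approx\frac1N\Big(\frac{2\pi m}{\varphi}\Big)^2\sum_{I\,:\ P_I=P_J+q}p(I)\,e^{\ii t(E_J-E_I)},
\end{equation}
where $p$ is taken at $r=0$ and twist $\varphi$. This is the mean of a random variable bounded by a polynomial in $N|m|/\eps$. Polynomially many samples of inverse polynomial accuracy suffice, which proves (i).

\paragraph{Thermal averages.} We draw a new $J$ from the Gibbs distribution for each sample in \eqref{field} and \eqref{dens}. To draw $J$, we repeat Steps 1 to 3 with $M=N$, $\varphi=0$, $n_0=0$ and $R=\lceil C\sqrt\ell\,\rceil$. By Lemma \ref{therm} the cells cover all but $\eps$ of the Gibbs measure. By \eqref{close}, the weight
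\begin{equation*}
Q(y,J)=\prod_{i\in J}e^{-\beta v_y(i)^2}
\end{equation*}
equals $e^{-\beta E_J}$ up to a relative error $\eps$.

We sample $Q$ as in Step 5, with \eqref{CB} replaced by the $N$th elementary symmetric polynomial in the variables $t_ie^{-\beta v_y(i)^2}$. We accept when $y$ is the first member of the list whose cell contains $J$. Each $J$ lies in at most $\mathcal T$ cells, so the acceptance probability is at least $1/(2\mathcal T)$. The accepted $J$ has the Gibbs law up to $C\eps$, and its rapidities are bounded by $\Lambda=3R$. For this value of $\Lambda$ the bound \eqref{cost} is $\exp(C\ell^3\log\ell)$, which proves (ii). \qed

\section{Concluding remarks}
\label{sec:conc}

For the repulsive Bose gas, the scalar product formulas determine the two-point functions \eqref{corr} effectively: the spectral sums can be evaluated in quasi-polynomial time at every temperature and for arbitrarily late times. The on-shell determinant makes the summation possible, and the off-shell theory controls its error. In particular, an exponentially large number of contributing states does not imply an exponential cost.

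The theorems have clear limits. The cost is not polynomial, and we have not tried to make the constants practical. The error is additive, so exponentially small correlations are not resolved. We prove nothing about the mixing time of the Markov chains of \cite{SE}. We have also used the positivity of the spectral weights, which fails for correlation functions of more than two operators \cite{SE2}.

Finally, all rapidities were real. The spin-$\frac12$ chains associated with the six-vertex model obey the same scalar product formulas, but their thermal states contain strings, and they are not covered by our proof. A string occupies several columns of Slavnov's determinant at once, so \eqref{CB} no longer applies. Finding a replacement for that step seems to us the main open problem.

\appendix

\section{Ultraviolet cutoff}
\label{app:UV}

Expectation values of $H$ are understood here as quadratic forms. Note that $E_J\le N\Lambda^2$.

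Let $r=1$. The integral of $\langle\Psi(x)\psi_J,H\Psi(x)\psi_J\rangle$ over the ring equals $N-1$ times the kinetic energy of $\psi_J$ plus $N-2$ times its interaction energy. It is therefore at most $NE_J$. The integrand does not depend on $x$, so $\langle\Phi,H\Phi\rangle\le E_J$. Markov's inequality gives $1-p(\Omega)\le N\Lambda^2/\Lambda_*^2$.

Let $r=0$. Then $\Phi=\psi_J$ does not satisfy the twisted boundary condition. Put $\eta=\eps/(16\rho)$, and let $b$ vanish on $[0,L-\eta]$ and rise linearly to $1$ on $[L-\eta,L]$. The vector $\tilde\Phi=\Phi\prod_je^{\ii\varphi b(x_j)}$ lies in the form domain of the twisted Hamiltonian, whose eigenvectors are the $\psi_I^\varphi$. Since $\Phi$ has constant density $\rho$,
\begin{equation*}
\|\Phi-\tilde\Phi\|^2\le4\rho\eta=\eps/4,\qquad
\langle\tilde\Phi,H\tilde\Phi\rangle\le2E_J+2\pi^2\rho/\eta\;.
\end{equation*}
Hence
\begin{equation*}
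(1-p(\Omega))^{1/2}\le\tfrac12\sqrt\eps+\Lambda_*^{-1}\big(2N\Lambda^2+2\pi^2\rho/\eta\big)^{1/2}\;.
\end{equation*}
In both cases $\Lambda_*=e^{C\ell}$ suffices. We may assume that $\Lambda_*\ge\Lambda$. \qed

\section{Fast particles}
\label{app:fast}

We shall bound an exponential moment of the number of fast particles. To this end we factorise the weighted scalar product into an ordinary off-shell scalar product and two boundary factors.

\subsection{Deleting rapidities}

Fix $n$ of the $M$ indices, and let $\mu^\circ$ be what remains of $\mu=\mu(I)$ when they are deleted. We claim that, for every $\Phi\in\mathcal H_{M-n}$,
\begin{equation}\label{del}
\sum_{I\in\Omega}\frac{\omega(\mu^\circ)^2\,|\langle\chi_{\mu^\circ},\Phi\rangle|^2}{\G(\mu)}\le e^{C\ell(n+1)}\|\Phi\|^2\;.
\end{equation}

Cover $[-\Lambda_*,\Lambda_*]^n$ by at most $e^{C\ell n}$ cubes whose side $\eta$ is a sufficiently small inverse polynomial in $N$. Consider the sets $I$ whose deleted rapidities $\tilde y$ lie in one cube, with centre $y$. The remaining rapidities satisfy $Z^{\tilde y}(\mu^\circ)=2\pi I^\circ+\varphi$. Let $\nu$ solve $Z^y(\nu)=2\pi I^\circ+\varphi$. By \eqref{lip}, $|\mu^\circ-\nu|\le C\eta$.

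The map $I\mapsto\nu$ is injective on the sets under consideration. Indeed, two of them with the same $\nu$ have rapidities within $C\eta$ of each other, and so have the same quantum numbers.

The principal submatrix of the Gaudin matrix on the remaining indices is $G^{\tilde y}(\mu^\circ)$. Its Schur complement is at least $L$, by \eqref{lip}. Using the Lipschitz bounds of Lemma \ref{map}, we obtain
\begin{equation*}
\G(\mu)\ge L^n\,\G^{\tilde y}(\mu^\circ)\ge\tfrac12L^n\,\G^y(\nu),\qquad W(\mu^\circ)\le2W(\nu)\;.
\end{equation*}
The numerator in \eqref{del} equals $W(\mu^\circ)|A_\Phi(\mu^\circ)|^2$. By Lemma \ref{stab}, the cube therefore contributes at most $CL^{-n}\|\Phi\|^2$. Since $L\ge1/\rho$, summing over the cubes gives \eqref{del}.

Now apply \eqref{del} with $N$ particles, zero twist and $\Phi=\chi_{\lambda^\circ}$, and keep only the term $I=J$. This gives
\begin{equation*}
\omega(\lambda^\circ)^2\|\chi_{\lambda^\circ}\|^2\le e^{C\ell(n+1)}\G(\lambda)\;.
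\end{equation*}
A second application of \eqref{del} then yields
\begin{equation}\label{mid}
\sum_{I\in\Omega}\frac{\omega(\mu^\circ)^2\,\omega(\lambda^\circ)^2\,|S(\mu^\circ|\lambda^\circ)|^2}{\G(\mu)\,\G(\lambda)}\le e^{C\ell(n+1)},
\end{equation}
whenever $n$ fixed indices are deleted from $\lambda$ and $n-r$ from $\mu$.

\subsection{Factorisation}

Let $h=C_0\Lambda\log(2\Lambda)\ge\Lambda$, where $C_0$ will be chosen below. Put
\begin{equation}
g(u)=\Big(\frac{u^2}{u^2+9h^2}\Big)^{\lceil\ell\rceil}\;.
\end{equation}
This function has the following properties.
\begin{itemize}
\item It is holomorphic for $|\Im u|\le2h$ and satisfies $|g|\le1$ there, because $2\Re(u^2)+9h^2\ge0$.
\item It is non-negative on $\R$, and $g\le10^{-\ell}\le1/N$ on $[-\Lambda,\Lambda]$.
\item For real $u$ with $|u|\ge5h\lceil\ell\rceil^{1/2}$ we have $g\ge1/2$. We take $R$ to be at least this large.
\end{itemize}

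Let $\mathsf a$ be multiplication by $\exp\big(\ell\sum g(\mu_j)-\ell\sum g(\lambda_j)\big)$. Both $\mathsf a$ and $\mathsf e$ are automorphisms of the product $*$. Put $K^{(0)}=K_+$ and $K^{(1)}(\mu|\lambda)=\lim_{b\to+\infty}b\,K_+(\mu,-\ii b|\lambda)$. In this limit, the terms of \eqref{off} with $-\ii b$ in the second factor are exponentially small. Hence $S^{(r)}=K^{(r)}*\mathsf eK_-$ for both values of $r$.

Setting $L=0$ in \eqref{off} gives $K_+*K_-=1$. The family $K_+$ equals $1$ on empty sets and is therefore invertible, so also $K_-*K_+=1$. It follows that
\begin{equation}\label{fac}
\mathsf aS^{(r)}=V_1*S*\mathsf eV_2,\qquad V_1=(\mathsf aK^{(r)})*K_-,\qquad V_2=K_+*\mathsf aK_-\;.
\end{equation}

\subsection{Boundary factors}

Let $V$ be $V_1$ or $V_2$. We show that there is a constant $a>0$ such that
\begin{equation}\label{V}
\omega(\mu)\,\omega(\lambda)\,|V(\mu|\lambda)|\le e^{C\ell n-an^2/\Lambda}
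\end{equation}
for distinct real $\mu_k$ and all $\lambda\in[-\Lambda,\Lambda]^n$ with $n\le N$.

\paragraph{Absence of poles.} The function $V$ is holomorphic in the region $|\Im\lambda_j|\le2h$, $1\le j\le n$. The possible simple poles at $\lambda_j=\lambda_k$ cancel by symmetry. For the others, \eqref{DW} shows that, as $\tilde u\to u$,
\begin{align*}
K_+(\mu,u|\lambda,\tilde u)&\sim\frac{\ii}{\tilde u-u}\,f(\lambda,u)f(u,\mu)\,K_+(\mu|\lambda),\\
K_-(\mu,u|\lambda,\tilde u)&\sim\frac{-\ii}{\tilde u-u}\,f(\mu,u)f(u,\lambda)\,K_-(\mu|\lambda)\;.
\end{align*}
The first relation is inherited by $K^{(1)}$. Both are preserved by $\mathsf a$, since the weights of $u$ and $\tilde u$ cancel at the pole.

In $V$, a pole arises only when $u$ and $\tilde u$ lie in the same factor. Fix the splitting of the other variables. The two remaining choices have residues with opposite signs and with the same factor
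\begin{equation*}
f(\lambda',u)f(u,\mu')f(u,\lambda'')f(\mu'',u),
\end{equation*}
so they cancel.

\paragraph{Size off the real axis.} By continuity we may assume that the $\lambda_j$ are distinct from each other and from the $\mu_k$. Every term of $V$ stays bounded when a single $\lambda_j$ tends to infinity in the strip. Applying the three lines theorem to one variable at a time, we see that it suffices to bound $V$ on the lines
\begin{equation*}
|\Im\lambda_j|=h(1+j/n),\qquad 1\le j\le n\;.
\end{equation*}
On these lines $|\lambda_j-\mu_k|\ge h\ge1$ and $|\lambda_j-\lambda_k|\ge h|j-k|/n$.

Expanding $V$ by means of \eqref{DW} gives at most $4^nn!$ terms. In each of them, every pair of variables occurs in at most one factor $f$. The factors involving two $\mu$'s are compensated by $\omega(\mu)$. The mixed factors are each at most $1+c/h$, and $\mathsf a$ contributes at most $e^{2\ell n}$. Therefore
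\begin{align*}
\omega(\mu)|V|&\le4^nn!\,e^{2\ell n}\Big(1+\frac ch\Big)^{n^2}\prod_{j<k}\Big(1+\frac{cn}{h(k-j)}\Big)\\
&\le e^{C\ell n}\exp\Big(n^2\Big[\frac ch+\int_0^1\log\Big(1+\frac c{hs}\Big)\dd s\Big]\Big).
\end{align*}
The square bracket is at most $C\log(2h)/h$, with $C$ independent of $C_0$.

\paragraph{Repulsion.} Divide $[-\Lambda,\Lambda]$ into $k=\lceil2\Lambda/c\rceil$ intervals of length at most $c$. At least $n^2/(2k)-n/2$ pairs of the $\lambda_j$ share an interval, and each such pair has $|f|\ge\sqrt2$. Thus
\begin{equation*}
\omega(\lambda)\le2^{n/4}e^{-2an^2/\Lambda}
\end{equation*}
for some $a>0$ depending only on $c$. We choose $C_0$ so large that the square bracket above is at most $a/\Lambda$. This proves \eqref{V}.

\subsection{Exponential moment}

Evaluate \eqref{fac} at $\mu=\mu(I)$ and multiply it by $\rho^{-r/2}\omega(\mu)\omega(\lambda)(\G(\mu)\G(\lambda))^{-1/2}$. Since $\sum g(\lambda_j)\le1$, the modulus of the left-hand side is at least
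\begin{equation*}
e^{-\ell}\,p(I)^{1/2}\,e^{\ell\sum g(\mu_j)}\;.
\end{equation*}

On the right-hand side, $\omega(\mu)\omega(\lambda)$ times the moduli of the factors $f$ of the $*$-product equals the product of the functions $\omega$ of the six parts. Let $n_1$ and $n_2$ be the numbers of $\lambda$'s assigned to $V_1$ and $V_2$. There are at most $N^{2(n_1+n_2)}$ corresponding splittings of the indices. We bound $V_1$ and $V_2$ pointwise by \eqref{V}, and the middle factor in the square-sum norm over $\Omega$ by \eqref{mid}. Minkowski's inequality gives
\begin{equation}
\Big(\sum_{I\in\Omega}p(I)\,e^{2\ell\sum g(\mu_j)}\Big)^{1/2}
\le e^{C\ell}\Big(\sum_{n\ge0}e^{C\ell n-an^2/\Lambda}\Big)^2\le e^{C\Lambda\ell^2}\;.
\end{equation}
Each rapidity outside $[-R,R]$ contributes at least $\ell$ to the exponent on the left. Hence
\begin{equation*}
p(\Omega\setminus\Omega_0)\le\exp(C\Lambda\ell^2-n_0\ell)\;.
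\end{equation*}
This is at most $e^{-\ell}\le\eps$ when $n_0$ is a large enough multiple of $\Lambda\ell$. Together with Lemma \ref{UV}, this proves Lemma \ref{fast}. \qed

\section{Thermal rapidities}
\label{app:therm}

Equation \eqref{BA} gives $|\lambda_j-2\pi J_j/L|\le\pi\rho$. Fix a quantum number $i$ with $|i|>N$ and put $u=2\pi|i|/L$. Consider the sets $J$ in which $i$ is an element of largest modulus. In each of them, replace $i$ by the smallest vacant quantum number in $[-N,N]$. This map is at most $N$ to one.

The removed rapidity has modulus at least $u-\pi\rho$, and the new one has modulus at most $3\pi\rho$. The other rapidities have modulus at most $u+\pi\rho$. Regard the exchanged rapidity as frozen. The equations for the others then change by at most $2\pi$, so by \eqref{lip} each of them moves by at most $2\pi/L$. The energy therefore drops by at least
\begin{equation*}
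(u-\pi\rho)^2-4\pi\rho\,(u+\pi\rho)-C\ \ge\ u^2/2-C\;.
\end{equation*}
It follows that the Gibbs probability of the sets under consideration is at most $CNe^{-\beta u^2/2}$.

For $u_0>2\pi\rho$, the sum of these bounds over all $i$ with $u\ge u_0$ is at most $CN^2e^{-\beta u_0^2/4}$. This is below $\eps$ when $u_0=C\sqrt{\log(2N/\eps)}$. \qed

\end{document}
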